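# A strict light cone for entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sigal recently showed that the entanglement between a particle and a locally coupled system is exponentially small outside a light cone. We show that, for a lattice particle and a finite-dimensional partner, arbitrarily weak initial noise makes it exactly zero there. The speed of this strict cone is the maximal group velocity, whatever the strength of the coupling. For arbitrary states, also in the continuum, we prove two-sided bounds for every Schmidt number, with no energy or smallness assumption. Finally, we show that strict cones exist in interacting spin chains and can fail in two dimensions.

## 1. Introduction

### 1.1. Background and informal discussion

Propagation bounds for quantum dynamics usually leave a tail outside the light cone. We ask whether this tail can carry entanglement.

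Consider a particle $A$ with state space $L^2(\Lambda)$, where $\Lambda\subset\mathbb R^n$ or $\Lambda\subset\mathbb Z^n$. It interacts with a system $B$ only in a set $Y\subset\Lambda$. The joint state $\Gamma_t=e^{-itH_{AB}}\Gamma_0e^{itH_{AB}}$ is tested in a set $X$.

Sigal [1] showed that a state separable outside a set $Q$ remains exponentially close to a separable one in $X$, until the light cone of $Q\cup Y$ reaches $X$. He also stated that the entanglement of a finite-rank state persists near $Q$ for a comparable time. His argument assumes finite energy and a coupling that is small relative to the free Hamiltonian.

Such an estimate does not exclude entanglement in $X$ at any positive time. It also says nothing about the state conditioned on finding the particle in $X$ when that event is rarer than the error. Exact separability settles both points.

Our main result uses Conditions (I), (AH) and (N) of Subsection 1.3. They say that the coupling is localized in $Y$, that $H_A$ is analytic as in [1], and that the initial state contains some noise, described by parameters $p,b,\delta$. The quantity $E_k^X(\Gamma)$ is the distance from the part of $\Gamma$ in $X$ to the operators of Schmidt number at most $k$. We write $d_{XY}$ for the distance between two sets and $d_Y(x)$ for the distance from $x$ to $Y$.

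**Theorem 1.1.** *Assume (I) and (AH). Let $\mu\in(0,a)$ and $c>v(\mu)$, with $v$ as in (1.5). There is a constant $C$, depending only on $n,\mu,c$ and $H_A$, such that the following holds for all $X,Q\subset\Lambda$ and $t\ge0$. Put*
$$d=\min(d_{XY},d_{XQ}),\qquad d'=\min(d_{QY},d_{X^cQ}).$$

*(a) Let $\Lambda\subset\mathbb Z^n$ and $N=\dim\mathcal H_B<\infty$, and let $\Gamma_0$ satisfy (N) with $\delta<\mu$. Then $\Gamma_t$ is exactly separable in $X$ whenever*
$$(\mu+\delta)\,ct\le(\mu-\delta)\,d-\log\frac{CN^3}{p\sqrt b}.\tag{1.1}$$

*(b) For any $\Lambda$, any $B$, every state $\Gamma_0$ and every $k\geq1$,*
$$E_k^X(\Gamma_t)\le E_k^{Q^c}(\Gamma_0)+Ce^{-\mu(d-ct)}.$$

*(c) In the same generality,*
$$E_k^X(\Gamma_t)\ge E_k^{Q}(\Gamma_0)-Ce^{-\mu(d'-ct)}.$$

Part (a) replaces the error term of [1, Theorem 1.1(a)] by zero. The noise strength only shifts the cone, and only logarithmically. Parts (b) and (c) extend both halves of that theorem to all states and to couplings of any strength. Subsection 1.5 shows that the noise cannot be omitted in (a), that the resulting speed is attained, and that the exponent in (b) is sharp. Theorems 1.4 and 1.5 treat the case where $A$ is an interacting spin system.

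Exponentially small bounds on distant correlations and entanglement in spin systems follow from the Lieb–Robinson bound [2, 3]. For particles, exponential light cones were obtained in [4, 5], and we use the deformation and tiling method of [4].

Exact separability rests on the separable ball around the identity [6]. Wen and Kempf [7] used such balls to show that full-rank product states stay separable for a short time, without reference to distance. Exact separability is also known for high-temperature Gibbs states [8] and for distant half-chains in Gibbs states [9]. Our proof for chains borrows from [8, 9] the idea of absorbing a series of corrections into a series of separable balls. We know of no earlier result giving exact separability for a time linear in the distance, uniformly in the size of $X$.

The remainder of the introduction contains definitions, further results and examples. Sections 2 and 3 contain the proofs, and the appendices contain four lemmas.

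### 1.2. Local entanglement

Let $\Sigma_k$ be the convex cone, closed in trace norm, generated by the operators $|\Psi\rangle\langle\Psi|$ with $\Psi$ of Schmidt rank at most $k$. Its elements are said to have Schmidt number at most $k$ [10]. Those of $\Sigma_1$ are called separable. Operators on one factor, such as the indicator $\chi_X$, are identified with their extensions to the tensor product. Set
$$E_k(\Gamma)=\inf_{\sigma\in\Sigma_k}\|\Gamma-\sigma\|_1,\qquad E_k^X(\Gamma)=E_k(\chi_X\Gamma\chi_X).$$
As in [1], $\Gamma$ is *separable in $X$* if $E_1^X(\Gamma)=0$.

The distance used in [1] is $\frac12\inf\|\chi_X(\Gamma-\Gamma')\chi_X\|_1$, taken over separable $\Gamma'$ of trace one. It lies between $\frac12E_1^X(\Gamma)$ and $E_1^X(\Gamma)$. For the upper bound, compress $\sigma\in\Sigma_1$ to $X$, and then normalize it or complete it by a product operator supported in $X^c$.

If $L=L_A\otimes L_B$ is a contraction, then $L\Sigma_kL^*\subset\Sigma_k$. Hence
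$$E_k(L\Gamma L^*)\le E_k(\Gamma).\tag{1.2}$$
For a state $\Gamma$ and any contractions $S,T$, the triangle inequality gives
$$|E_k(S\Gamma S^*)-E_k(T\Gamma T^*)|\le2\|S-T\|.\tag{1.3}$$
Finally, if $\Psi=\sum_js_j|jj\rangle$ is a Schmidt decomposition, then
$$E_1(|\Psi\rangle\langle\Psi|)\ge2s_1s_2.\tag{1.4}$$
Indeed, $|12\rangle\langle12|+|21\rangle\langle21|-|11\rangle\langle22|-|22\rangle\langle11|$ has norm one, is nonnegative on product vectors, and has expectation $-2s_1s_2$ in $\Psi$.

### 1.3. Model and results

Let $H_A$ and $H_B$ be self-adjoint, let $H_0=H_A\otimes1+1\otimes H_B$, and let $\mathcal D$ be the algebraic tensor product of their domains.

**(I)** $H_{AB}$ is self-adjoint. Every $\Psi\in\mathcal D$ with $\chi_Y\Psi=0$ belongs to its domain and satisfies $H_{AB}\Psi=H_0\Psi$.

This covers the operators $H_0+I$ of [1], where $I=\chi_YI\chi_Y$. It places no restriction on the size of $I$.

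**(AH)** The operators $e^{i\xi\cdot x}$, $\xi\in\mathbb R^n$, preserve $D(H_A)$. For $\psi\in D(H_A)$, the function $H_\xi\psi=e^{i\xi\cdot x}H_Ae^{-i\xi\cdot x}\psi$ extends analytically to the tube $|\operatorname{Im}\zeta|<a$. For $0<\mu<a$,
$$v(\mu):=\mu^{-1}\sup\big\{|\operatorname{Im}\langle\psi,H_\zeta\psi\rangle|:\ |\operatorname{Im}\zeta|\le\mu,\ \psi\in D(H_A),\ \|\psi\|=1\big\}<\infty.\tag{1.5}$$

This is the condition of [1], imposed on a smaller set, so $v(\mu)$ is at most the speed $c(\mu)$ used there. It holds for tight-binding and semi-relativistic Hamiltonians [1].

For the noise condition, put $Z=Q\cup Y$, $\Gamma^{\rm out}=\chi_{Z^c}\Gamma_0\chi_{Z^c}$ and $\rho=\operatorname{Tr}_B\Gamma^{\rm out}$.

**(N)** There are $p,b\in(0,1]$ and $\delta\ge0$ such that
$$\Gamma^{\rm out}-\frac pN\,\rho\otimes1\in\Sigma_1,\qquad \rho\ge b\,\chi_{Z^c}e^{-2\delta d_Z}.$$

Nothing is assumed about the state inside $Z$, or about coherences between $Z$ and $Z^c$.

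By Lemma A.1, $H_\zeta-H_A$ is bounded and analytic. Since real shifts of $\zeta$ act by unitary conjugation, a Taylor expansion at $0$ gives $v(\mu)=v_0+O(\mu)$. Here
$$v_0=\max_{|e|=1}\|[H_A,e\cdot x]\|$$
is the maximal group velocity. Choosing first $\mu$ and then $\delta$ small in (1.1), we obtain the following.

**Corollary 1.2.** *In the setting of Theorem 1.1(a), suppose that (N) holds for every $\delta>0$, with some $b=b(\delta)$. For each $c>v_0$ there is $d_0$, independent of $X$, $H_B$ and the coupling, such that $\Gamma_t$ is separable in $X$ whenever $d\ge ct+d_0$.*

Write $U_t=e^{-itH_{AB}}$, $U_t^0=e^{-itH_0}$ and $u_t=e^{-itH_A}$. The main technical result is the following.

**Theorem 1.3.** *Assume (I) and (AH), and let $\mu\in(0,a)$ and $c>v(\mu)$. Then, for all $t\in\mathbb R$,*
$$\|e^{\mu d_Y}(U_t-U_t^0)\|\le Ce^{\mu c|t|},$$
*where $C$ depends only on $n,\mu,c$ and $H_A$.*

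This strengthens [1, Theorem 1.2], which involves the relative norm of $I$ and the factor $\|(H_0+1)\Gamma_0\|_1$.

Now let $A$ be a spin system, with a finite-dimensional space at each site of a finite set $\Lambda\ni0$. A finite-dimensional $B$ is attached at $Y=\{0\}$. We call site $0$ together with $B$ the *node*. The initial state is
$$\Gamma_0=\rho_0\otimes\bigotimes_{x\ne0}\rho_x,\qquad\rho_0\ge\lambda1,\qquad\rho_x\ge p1,\qquad \lambda,p>0.\tag{1.6}$$
The state $\rho_0$ of the node may be entangled.

**Theorem 1.4.** *Let $\Lambda\subset\mathbb Z$ be an interval and $H_{AB}=\sum_xh_x+\sum_xh_{x,x+1}$, with $\|h_{x,x+1}\|\le J$. The on-site terms, including the node Hamiltonian $h_0$, are arbitrary. Assume (1.6), and let $d$ be an integer with*
$$d\ge\max\big(60Jp^{-8}t,\ 2\log(12/\lambda)\big).\tag{1.7}$$
*After the sites $1,\dots,d-1$ are traced out, $\Gamma_t$ is separable between $B\cup\{x\le0\}$ and $X=\{x\ge d\}$.*

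Both half-chains may be arbitrarily long. In the plane there is no such bound, with any speed.

**Theorem 1.5.** *There is $p>0$ with the following property. For every integer $d\ge1$ there exist*

- *a finite set $\Lambda\subset\mathbb Z^2$ with site dimensions at most $6$,*
- *a Hamiltonian $H_A=\sum_xh_x$, where $h_x$ acts on $x$ and its nearest neighbours and $\|h_x\|\le2$,*
- *a qubit $B$ with $H_B=I=0$, and a state (1.6) with $\lambda=p$,*

*such that, at some time $t\in(0,1]$, the reduced state of $B$ and $X=\{x\in\Lambda:|x|\ge d\}$ is entangled.*

### 1.4. Remarks

1. By (c), a Schmidt number greater than $k$ in $Q$ survives in $X$ as long as $ct<d'-\mu^{-1}\log\big(C/E_k^Q(\Gamma_0)\big)$. Lowering $c$ slightly gives [1, Theorem 1.1(b)] without the finite-rank assumption. The proof in [1] uses monotonicity of the Schmidt number in the operator order (Lemma B.2 there). That property fails, since the identity on two qubits dominates a Bell projection. We do not use it.

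2. Theorem 1.1(a) of [1] is stated with the error $e^{-2\mu(d-ct)}$, although the estimates in its proof give $e^{-\mu(d-ct)}$. Example (1.8) below shows that the factor $2$ cannot hold in general.

3. Merging the sites $x$ and $-x$ extends Theorem 1.4 to the node and the two-sided set $\{|x|\ge d\}$, with $(J,p)$ replaced by $(2J,p^2)$.

4. The entanglement in Theorem 1.5 is extremely small, as [2, 3] require, and the Hamiltonian depends on $d$. The theorem rules out a strict cone determined only by local bounds on the Hamiltonian and the state.

### 1.5. Classes of states and sharpness

*Noisy states.* Let $\Lambda=\mathbb Z^n$ and let $Z$ be finite. Start from any state that is separable outside $Q$. With probability $p$, replace the state of $A$ by the diagonal state $w(x)\propto(1+|x|)^{-n-1}$. Independently, with probability $p$, replace the state of $B$ by $1/N$.

The first step gives $\rho\ge pw\chi_{Z^c}$. The second leaves $\rho$ unchanged and gives the first half of (N). So Corollary 1.2 applies. The state has moved by at most $4p$ in trace norm. Hence states with a strict cone are dense among the states separable outside $Q$.

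For the next two examples take $\Lambda=\mathbb Z$, let $H_A$ have dispersion $2-2\cos k$, and let $B$ be a qubit with $H_B=I=0$. Then $\mu v(\mu)=2\sinh\mu$ and $v_0=2$.

*The speed is attained.* Fix $c<c'<2$. Choose finitely supported orthonormal $\phi_0,\phi_1$ whose momentum distributions give mass at least $1-\varepsilon$ to $\{2\sin k>c'\}$. Let $Q=Y$ be a finite set containing their supports, and add the noise above to $(\phi_0\otimes e_0+\phi_1\otimes e_1)/\sqrt2$.

The distribution of $x/t$ converges to that of $2\sin k$. So (1.3) and (1.4), with $X=\{d_Q\ge ct\}$, give
$$E_1^X(\Gamma_t)\ge1-2\sqrt\varepsilon-4p-o(1)\qquad(t\to\infty).$$
This is positive for small $\varepsilon$ and $p$. Hence $v_0$ cannot be lowered in Corollary 1.2.

*The exponent is sharp, and noise is needed.* Let $Q=Y=\{0\}$ and $\Psi_0=(\delta_0\otimes e_0+\phi\otimes e_1)/\sqrt2$, where the unit vector $\phi$ is proportional to $x^{-1}\chi_{\{x\ge1\}}$. This state is separable outside $Q$. Fix $\mu>0$, and take $X=[d,\infty)$ and $2t=d/\cosh\mu$.

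Put $\chi'=\chi_{[d^2,\infty)}$. We bound $2s_1s_2$ in (1.4) from below by the $2\times2$ minor along $\delta_d$ and $\chi'u_t\phi$:
$$E_1^X(\Gamma_t)\ge|(u_t\delta_0)(d)|\,\|\chi'u_t\phi\|-\|\chi'u_t\delta_0\|.$$
By (2.2) below, the last term is $O(e^{-d^2/2})$, and
$$\|\chi'u_t\phi\|\ge\|\chi_{[2d^2,\infty)}\phi\|-O(e^{-d^2/2})\gtrsim1/d.$$
Moreover $|(u_t\delta_0)(d)|=|J_d(2t)|$, with $J_d$ the Bessel function. Debye's formula [11, 10.19.3] states that
$$J_d(d/\cosh\mu)\sim(2\pi d\tanh\mu)^{-1/2}e^{-d(\mu-\tanh\mu)}.$$
Therefore, for large $d$,
$$E_1^X(\Gamma_t)\gtrsim d^{-3/2}e^{-\mu(d-v(\mu)t)}.\tag{1.8}$$
This matches the exponential rate in (b) as $c\downarrow v(\mu)$. Since $d/t=2\cosh\mu$ can be arbitrarily large, this pure state has no strict cone of any speed.

## 2. Proofs of Theorems 1.3 and 1.1

Let $\chi_y$, $y\in\mathbb Z^n$, be the indicator of the cube $y+[-\frac12,\frac12)^n$. By Lemma A.1(i), we can fix $\nu\in(\mu,a)$ with $\nu v(\nu)<\mu c$.

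Let $\varphi$ be real, bounded and $\mu$-Lipschitz. By Lemma A.1(ii), the blocks $\chi_ye^{\varphi}u_te^{-\varphi}\chi_z$ have norm at most $Ce^{\nu v(\nu)|t|}e^{-(\nu-\mu)|y-z|}$. Schur's test gives
$$\|e^{\varphi}u_te^{-\varphi}\|\le Ce^{\nu v(\nu)|t|}.\tag{2.1}$$
For any set $W$, take $\varphi=\mu\min(d_W,r)$ and let $r\to\infty$. This yields
$$\|e^{\mu d_W}u_t\chi_W\|\le Ce^{\mu c|t|}.\tag{2.2}$$

*Proof of Theorem 1.3.* We cut the free solution off near $Y$, as in geometric scattering theory, so that the coupling never enters the estimate.

Let $g$ be the function of Lemma A.1(iii), which equals $1$ on $Y$. For $\Psi\in\mathcal D$, the vector $(1-g)e^{isH_0}\Psi$ lies in $\mathcal D$ and vanishes on $Y$. By (I),
$$\partial_s\big(e^{i(t-s)H_{AB}}(1-g)e^{isH_0}\Psi\big)=ie^{i(t-s)H_{AB}}[H_A,g]e^{isH_0}\Psi.$$
Integrating, we find
$$U_t^*-U_t^{0*}=U_t^*g-gU_t^{0*}-i\int_0^tU_{t-s}^*[H_A,g]U_s^{0*}\,ds.\tag{2.3}$$

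Let $\varphi=\mu\min(d_Y,r)$. Then $\|ge^\varphi\|\le C$. The block $\chi_y[H_A,g]\chi_z$ vanishes unless $y$ or $z$ is within a fixed distance of $Y$. In that case $\varphi\le\mu|y-z|+C$ on the cube at $z$. So Lemma A.1(iii) and Schur's test give $\|[H_A,g]e^\varphi\|\le C$.

Multiply (2.3) on the right by $e^\varphi$ and use (2.1):
$$\|(U_t^*-U_t^{0*})e^\varphi\|\le C(1+|t|)e^{\nu v(\nu)|t|}\le C'e^{\mu c|t|}.$$
The constants do not depend on $r$ or $Y$. Take adjoints and let $r\to\infty$. ∎

*Proof of Theorem 1.1(b) and (c).* Recall that $Z=Q\cup Y$, so $d=d_{XZ}$. Put
$$R_t=U_t-U_t^0\chi_{Z^c}=(U_t-U_t^0)+U_t^0\chi_Z.$$
Since $d_Z\le d_Y$, Theorem 1.3 and (2.2) give
$$\|e^{\mu d_Z}R_t\|\le Ce^{\mu ct}.\tag{2.4}$$
Thus $\chi_XU_t$ is within $Ce^{-\mu(d-ct)}$ of $L\chi_{Q^c}$, where $L=\chi_XU_t^0\chi_{Z^c}$ is a product contraction. Now (1.3) and (1.2) give (b).

For (c), take the product contraction $L=\chi_QU_t^{0*}$. Then
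$$L\chi_XU_t-\chi_Q=\chi_Q(U_{-t}^0-U_{-t})U_t-\chi_QU_t^{0*}\chi_{X^c}U_t.$$
By Theorem 1.3 and (2.2), this has norm at most $Ce^{-\mu(d'-ct)}$. Hence, by (1.2) and (1.3),
$$E_k^X(\Gamma_t)\ge E_k(L\chi_X\Gamma_t\chi_XL^*)\ge E_k^Q(\Gamma_0)-2Ce^{-\mu(d'-ct)}.\qquad∎$$

*Proof of Theorem 1.1(a).* When $X$ is infinite, the noise has no positive lower bound on $X$, so a small norm error is not enough. We compare the error with the evolved noise as quadratic forms.

Let $C_1\ge1$ be a common constant for (2.1), (2.2) and (2.4), and put
$$\varepsilon=C_1^2e^{(\mu+\delta)ct-(\mu-\delta)d}.$$
With $C\ge6C_1^2$, condition (1.1) gives $\varepsilon\le p\sqrt b/(6N^3)$.

*Step 1: the error.* Let $\Psi=\chi_X\Psi$ and $m=\|e^{-\delta d_Z}u_t^*\Psi\|$. Apply the three-lines theorem to $e^{-z\varphi}u_te^{z\varphi}$ on $0\le\operatorname{Re}z\le1$, with $\varphi=\mu\min(d_Z,r)$. By (2.1), its norm at $z=\delta/\mu$ is at most $C_1e^{\delta ct}$. Letting $r\to\infty$, we get
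$$\|e^{-\delta d_Z}\Psi\|\le C_1e^{\delta ct}m.$$
Since $d_Z\ge d$ on $X$, estimates (2.2) and (2.4) yield
$$\max\big(\|R_t^*\Psi\|,\ \|\chi_Zu_t^*\Psi\|\big)\le C_1e^{\mu ct}\|e^{-\mu d_Z}\Psi\|\le\varepsilon m.\tag{2.5}$$

*Step 2: the noise.* Let $\sigma=\chi_Xu_t\rho u_t^*\chi_X$ and $s^2=\langle\Psi,(\sigma\otimes1)\Psi\rangle$. By (N) and (2.5),
$$s^2\ge b\big(m^2-\|\chi_Zu_t^*\Psi\|^2\big)\ge bm^2/4.$$
Using (2.5) again,
$$\|R_t^*\Psi\|\le\frac{2\varepsilon}{\sqrt b}\,s\le\frac p{3N^3}\,s.\tag{2.6}$$

*Step 3: absorption.* Put $\Gamma'=\chi_XU_t^0\Gamma^{\rm out}U_t^{0*}\chi_X$ and $\Delta=\chi_X\Gamma_t\chi_X-\Gamma'$. By (N),
$$\Gamma'-\frac pN\,\sigma\otimes1\in\Sigma_1.\tag{2.7}$$
In particular, $\Gamma'$ is separable, with $\operatorname{Tr}_B\Gamma'=\sigma$. Since $\gamma_A\otimes\gamma_B\le\gamma_A\otimes1$ for product states, it follows that $\Gamma'\le\sigma\otimes1$. Now
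$$\langle\Psi,\Gamma_t\Psi\rangle=\big\|\Gamma_0^{1/2}\chi_{Z^c}U_t^{0*}\Psi+\Gamma_0^{1/2}R_t^*\Psi\big\|^2.$$
The first vector has squared norm $\langle\Psi,\Gamma'\Psi\rangle\le s^2$. So (2.6) gives
$$|\langle\Psi,\Delta\Psi\rangle|\le2s\|R_t^*\Psi\|+\|R_t^*\Psi\|^2\le pN^{-3}s^2.$$
That is, $\pm\Delta\le N^{-2}\cdot\frac pN\sigma\otimes1$. By Lemma A.2, $\frac pN\sigma\otimes1+\Delta$ is separable. Adding (2.7) shows that $\chi_X\Gamma_t\chi_X$ is separable. ∎

## 3. Proofs of Theorems 1.4 and 1.5

*Proof of Theorem 1.4.* We may assume $d\in\Lambda$. Let $m=\lfloor d/2\rfloor$ and $\ell=\lfloor(d-1)/2\rfloor$. We cut the chain at the bond $h=h_{m,m+1}$. Put $\Lambda_r=[m-r+1,m+r]\cap\Lambda$, so that $\Lambda_\ell\subset[1,d-1]$.

Let $H_r$ be the sum of the terms of $H_{AB}$ supported in $\Lambda_r$; the value $r=\infty$ gives $H_{AB}$. Following Osborne [12], define
$$W_r=e^{-it(H_r-h)},\qquad D_r=e^{-itH_r}W_r^*.$$
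Write $\alpha_k=(2Jt)^k/k!$. Since $\partial_tD_r=-iD_r\,W_rhW_r^*$, Lemma A.3 gives
$$\|D_\infty-D_r\|\le\int_0^t2J\alpha_r(s)\,ds=\alpha_{r+1}.\tag{3.1}$$

For $k\ge\ell$, let $V_k=W_{2k}^*D_\ell^*D_kW_{2k}$. This unitary is supported in $\Lambda_{2k}$, and
$$V_\ell=1,\qquad U_t=D_\ell W_\infty V_\infty.$$
The factor $D_\ell$ acts only on sites that are traced out, and $W_\infty$ is a product across the cut. It therefore suffices to show that $V_\infty\Gamma_0V_\infty^*$ is separable across the cut.

By (3.1) and Lemma A.3 applied to $D_\ell^*D_k$, we have $\|V_\infty-V_k\|\le3\alpha_{k+1}$. Telescoping gives
$$V_\infty\Gamma_0V_\infty^*=\sum_{k>\ell}\big(2^{\ell-k}\rho^{(k)}+\Delta_k\big)\otimes\bigotimes_{x\notin\Lambda_{2k}}\rho_x,\tag{3.2}$$
where $\rho^{(k)}=\bigotimes_{x\in\Lambda_{2k}}\rho_x$ and $\Delta_k=V_k\rho^{(k)}V_k^*-V_{k-1}\rho^{(k)}V_{k-1}^*$.

For $k>\ell$ we have $k\ge d/2$. By (1.7),
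$$\alpha_k\le(4eJt/d)^k\le\big(p^8/(2e)\big)^k,\qquad12e^{-k}\le\lambda.$$
Hence
$$\|\Delta_k\|\le6(\alpha_k+\alpha_{k+1})\le2^{-k}\lambda p^{8k}.\tag{3.3}$$

Write $\rho^{(k)}=\rho_-\otimes\rho_+$ across the cut, and let $\lambda_\pm$ be the least eigenvalues of $\rho_\pm$. Then $\lambda_-\lambda_+\ge\lambda p^{4k}$, and
$$\rho^{(k)}-\lambda_-\lambda_+1=(\rho_--\lambda_-)\otimes\rho_++\lambda_-1\otimes(\rho_+-\lambda_+)\in\Sigma_1.$$
The right half does not contain the node, so its dimension is at most $p^{-2k}$. By (3.3) and Lemma A.2, $2^{\ell-k}\lambda_-\lambda_+1+\Delta_k$ is separable. Thus every term in (3.2) is separable. ∎

*Proof of Theorem 1.5.* We construct a measurement outcome in $X$ that can arise in two ways. Either a spin has travelled from the node to $X$, or the initial noise has a large fluctuation. Both are rare, but in the plane the second can be made much rarer.

*Step 1: the model.* Each site of the *line* $(j,0)$, $0\le j\le2d-1$, is empty or holds one particle of spin $\frac12$.

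Take a tree $T$ from Lemma B.1, with $M$ vertices and $M$ large compared with $d$, and translate its root to $(2d,0)$. Attach it to the path $(d,0),\dots,(2d-1,0)$. This gives a tree rooted at $(d,0)$, with vertex set $X$. Each vertex of $X$ carries a qubit, which we call its *bit*. Let $\Lambda$ be the union of $X$ and the line.

We allow two reversible moves, of the type used in kinetically constrained models.

1. A particle hops to an adjacent empty site of the line and keeps its spin, provided that the bits at both sites, where present, are $0$.
2. The bit at $x$ flips, provided that the parent of $x$ (if any) has bit $1$, all children of $x$ have bit $0$, and $x$ holds no particle.

Let $H_A$ be the adjacency matrix of these moves. Each bond of the line and each vertex of $X$ contributes a term of norm at most $1$, so $H_A$ has the required form.

Call a list of occupation numbers and bits a *pattern*. The moves ignore the spins and preserve their order. So, at each fixed particle number, $H_A=G\otimes1$, where $G$ acts on patterns and the identity acts on the ordered spins. The matrix $G$ has nonnegative entries, and $\|G\|\le M+3d\le2M$.

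Initially, the node is in the state $\frac12|\Phi\rangle\langle\Phi|+\frac1{12}1$, where $\Phi$ is a Bell state of $B$ and the spin at the origin. The other three-level systems are maximally mixed. Each bit is $0$ with probability $q\le\frac14$ and is $1$ otherwise. Then (1.6) holds with $\lambda=p=q/3$.

The state $\Gamma_0$ is a mixture of states with definite patterns. Given that the origin is occupied, its spin and $B$ are in a state $\omega_0$ with $\langle\Phi,\omega_0\Phi\rangle=7/10$.

*Step 2: the measurement.* Let $\Pi$ project onto the event that all bits are $0$ and all $d$ sites of the line in $X$ are occupied. It acts only on $X$. Let $\omega$ be the unnormalized marginal of $\Pi\Gamma_t\Pi$ on $B$ and the spin at $(d,0)$. It suffices to show that $\omega$ is entangled.

Call a pattern *admissible* if the set of vertices with bit $1$ is closed under taking parents and contains no particle. Both moves preserve admissibility. Hence every initial pattern that contributes to $\omega$ is admissible and has at least $d$ particles.

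The initial patterns with all bits of $T$ equal to $0$ have total probability $q^M$. In any other contributing pattern, all bits on the path are $1$. The path is then empty, so there are exactly $d$ particles, at $j=0,\dots,d-1$. On the event $\Pi$, the spin at $(d,0)$ is then the one that started at the origin. Therefore
$$\omega=w\,\omega_0+\omega',\qquad\omega'\ge0,\qquad\operatorname{Tr}\omega'\le q^M.\tag{3.4}$$

Let $\pi_i$ be the pattern with particles at $0,\dots,d-1$ and all bits $1$. Let $\pi_f$ have particles at $d,\dots,2d-1$ and all bits $0$. The probability of $\pi_i$ is at least $(2/9)^d2^{-d-M}$. Thus
$$w\ge9^{-d}2^{-M}|f(t)|^2,\qquad f(t)=\langle\pi_f,e^{-itG}\pi_i\rangle.\tag{3.5}$$

*Step 3: the amplitude.* One can pass from $\pi_i$ to $\pi_f$ in $m=M+d+d^2\le2M$ moves. First switch off the bits of $T$, children before parents. Then switch off the path, and finally shift the particles.

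By Lemma B.1, the first stage can be done in at least $M!\,e^{-C_0M}$ ways. Since $G$ has nonnegative entries, the $m$-th Taylor coefficient of $f$ has modulus at least
$$\frac{M!\,e^{-C_0M}}{m!}\ge m^{-d-d^2}e^{-C_0M}\ge e^{-(C_0+1)M}$$
for large $M$.

Fix an integer $L\ge3$ with $(6e/L)^L\le\frac12e^{-C_0-1}$. Let $P$ be the Taylor polynomial of $f$ of degree $LM-1$. On $[-1,1]$,
$$|f-P|\le\frac{(2M)^{LM}}{(LM)!}\le(2e/L)^{LM}.$$
By Bernstein's inequality, a polynomial of degree $r$ that is bounded by $1$ on $[-1,1]$ is bounded by $(1+\sqrt2)^r$ on the unit disc. Its coefficients are therefore at most $3^r$ in modulus. Applied to $P$, this gives
$$e^{-(C_0+1)M}\le3^{LM}\max_{[-1,1]}|f|+(6e/L)^{LM}.$$
Since $f(0)=0$ and $|f(-t)|=|f(t)|$, there is $t\in(0,1]$ with
$$|f(t)|\ge\gamma^M,\qquad\gamma=\big(2\cdot3^Le^{C_0+1}\big)^{-1}.$$
The constant $\gamma$ does not depend on $d$ or $q$.

*Step 4: conclusion.* Take $q=\gamma^2/4$. Then (3.5) gives $w\ge9^{-d}2^Mq^M$. By (3.4),
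$$\langle\Phi,\omega\Phi\rangle-\tfrac12\operatorname{Tr}\omega\ge\tfrac15w-\tfrac12q^M>0$$
for large $M$. The left side is nonpositive for separable $\omega$, because a product state has squared overlap at most $\frac12$ with $\Phi$. ∎

## 4. Conclusion

With weak initial noise, entanglement obeys a strict light cone even though the propagator has tails. This holds for a lattice particle in any dimension, at the maximal group velocity, and for interacting spin chains. It can fail for interacting spins in the plane.

Two questions remain open. We have not proved a strict cone in the continuum, where the lower bound in (N) is incompatible with finite trace. We also do not know the optimal dependence on $p$ of the speed in Theorem 1.4.

## Appendix A. Some technical lemmas

**Lemma A.1.** *Assume (AH) and let $\nu<a$.*

*(i) $K_\zeta=H_\zeta-H_A$ extends to an analytic family of bounded operators, and $\|K_\zeta-K_{\zeta'}\|\le C|\zeta-\zeta'|$ on the tube $|\operatorname{Im}\zeta|\le\nu$. In particular, $v$ is continuous.*

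*(ii) $\|\chi_yu_t\chi_z\|\le Ce^{\nu v(\nu)|t|-\nu|y-z|}$.*

*(iii) There is a function $0\le g\le1$ that equals $1$ on $Y$, vanishes where $d_Y>2\sqrt n$, and preserves $D(H_A)$. The commutator $[H_A,g]$ is bounded, and*
$$\|\chi_y[H_A,g]\chi_z\|\le Ce^{-\nu|y-z|}.$$
*This block vanishes unless $\min(d_Y(y),d_Y(z))\le C$. The constants do not depend on $Y$.*

*Proof.* (i) Fix $\nu'\in(\nu,a)$. For a unit vector $\psi\in D(H_A)$, the analytic function $\langle\psi,H_\zeta\psi\rangle$ has imaginary part bounded by $\nu'v(\nu')$ on $|\operatorname{Im}\zeta|\le\nu'$. The Borel–Carathéodory inequality on discs of radius $\nu'-\nu$ bounds its gradient on $|\operatorname{Im}\zeta|\le\nu$, uniformly in $\psi$. Polarization gives the operator bound. A locally bounded family that is analytic on a dense set of vectors is analytic in norm.

(ii) We follow [4]. Suppose that $T_\xi=e^{i\xi\cdot x}Te^{-i\xi\cdot x}$ extends to an analytic family of bounded operators on the tube. Analytic continuation gives
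$$\chi_yT\chi_z=(\chi_ye^{\eta\cdot x})\,T_{i\eta}\,(e^{-\eta\cdot x}\chi_z).$$
Choosing $|\eta|=\nu$ with $\eta\cdot(y-z)=-\nu|y-z|$, we get
$$\|\chi_yT\chi_z\|\le e^{\nu\sqrt n}e^{-\nu|y-z|}\sup_{|\eta|=\nu}\|T_{i\eta}\|.\tag{A.1}$$
For $T=u_t$, the extension is $e^{-it(H_A+K_\zeta)}$, which is analytic by the Dyson series. Differentiating $\|T_{i\eta}\psi\|^2$ in $t$ and using (1.5) gives $\|T_{i\eta}\|\le e^{\nu v(\nu)|t|}$.

(iii) Choose $0\le\theta\in C_c^\infty((-1,1)^n)$ whose translates $\theta_j=\theta(\cdot-j)$, $j\in\mathbb Z^n$, sum to $1$. Write $\theta_j=\int\hat\theta_j(\xi)e^{i\xi\cdot x}d\xi$. We have $[H_A,e^{i\xi\cdot x}]=e^{i\xi\cdot x}K_{-\xi}$. Since $H_A$ is closed, $\theta_j$ preserves $D(H_A)$, as does every function in $C_c^\infty$, and
$$[H_A,\theta_j]_\zeta=\int\hat\theta_j(\xi)\,e^{i\xi\cdot x}\,(K_{\zeta-\xi}-K_\zeta)\,d\xi.$$
By (i) and (A.1), $\|\chi_y[H_A,\theta_j]\chi_z\|\le Ce^{-\nu|y-z|}$, uniformly in $j$.

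This block vanishes unless $\operatorname{supp}\theta_j$ meets the closure of one of the two cubes. Otherwise there is $\tilde\theta\in C_c^\infty$ equal to $1$ on both cubes with $\tilde\theta\theta_j=0$, and then $\tilde\theta[H_A,\theta_j]\tilde\theta=0$. So the number of indices $j$ contributing to a given block is bounded in terms of $n$.

Let $g$ be the sum of those $\theta_j$ whose supports meet $Y$. Every finite partial sum $g'$ satisfies the asserted block bounds, so $\|[H_A,g']\|\le C$ by Schur's test. As $g'\to g$ strongly, the form $\langle H_A\psi',g\psi\rangle-\langle\psi',gH_A\psi\rangle$ is bounded. Hence $g$ preserves $D(H_A)$, and $[H_A,g]$ is the weak limit of $[H_A,g']$. The block bounds pass to this limit. ∎

The next lemma is a form of the separable ball of [6], in which only one factor needs to be finite-dimensional. The constant is not optimal.

**Lemma A.2.** *Let $\sigma\ge0$ be trace class on $\mathcal H$, and let $\Delta$ be self-adjoint and trace class on $\mathcal H\otimes\mathbb C^N$. If $\pm\Delta\le N^{-2}\sigma\otimes1$, then $\sigma\otimes1+\Delta$ is separable.*

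*Proof.* Expand $\Delta=\sum_\beta\Delta_\beta\otimes W_\beta$ in the $N^2$ Weyl unitaries, so that $\Delta_\beta=N^{-1}\operatorname{Tr}_{\mathbb C^N}(\Delta W_\beta^*)$. Write $W_\beta=\sum_jz_{\beta j}P_{\beta j}$, with $|z_{\beta j}|=1$ and rank-one spectral projections $P_{\beta j}$. Computing the partial trace in this eigenbasis gives
$$|\langle\psi,\Delta_\beta\psi\rangle|\le N^{-2}\langle\psi,\sigma\psi\rangle.$$
Since $\Delta$ is self-adjoint,
$$\sigma\otimes1+\Delta=\sum_{\beta,j}\big(N^{-2}\sigma+\operatorname{Re}(z_{\beta j}\Delta_\beta)\big)\otimes P_{\beta j}.$$
Every term is a tensor product of positive operators. ∎

The following is the standard Lieb–Robinson bound for chains, with explicit constants.

**Lemma A.3.** *Let $H$ be any chain Hamiltonian as in Theorem 1.4. Let $\tau_t$ and $\tau_t^r$ be the Heisenberg evolutions of $H$ and of its restriction to $\Lambda_r$. If $O$ is supported in $\Lambda_j$ and $r\ge j$, then*
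$$\|\tau_t(O)-\tau_t^r(O)\|\le2\|O\|\,\alpha_{r-j+1}(|t|).$$

*Proof.* We may assume $t\ge0$. For any other Hamiltonian $H'$, with evolution $\tau'$, Duhamel's formula gives
$$\|\tau_t(O)-\tau'_t(O)\|\le\int_0^t\|[H-H',\tau_s(O)]\|\,ds.\tag{A.2}$$
Let $F_k(t)$ be the supremum of $\|[\tau_t(O),S]\|$ over contractions $S$ supported at least $k$ sites to the right of $\Lambda_j$, and put $F_0=2\|O\|$.

Remove the bond entering that region. Then $\tau'_t(O)$ commutes with $S$, and (A.2) gives $F_k(t)\le2J\int_0^tF_{k-1}$. Hence $F_k\le2\|O\|\alpha_k$. The same holds on the left.

Now remove the two bonds leaving $\Lambda_r$. Then $\tau'_t(O)=\tau_t^r(O)$, and (A.2) bounds the difference by $4J\|O\|\int_0^t\alpha_{r-j}=2\|O\|\alpha_{r-j+1}$. ∎

## Appendix B. A family of planar trees

Bouch [13] discovered that trees in $\mathbb Z^2$ can have factorially many growth orders, and used them to show that complex-time evolution can diverge. See also Tasaki [14]. We need such trees in a quadrant with the root at the corner, so we give a short construction.

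**Lemma B.1.** *There are a constant $C_0$ and arbitrarily large nearest-neighbour trees $T\subset\mathbb Z_{\ge0}^2$, rooted at the origin, with the following property. If $T$ has $M$ vertices, they can be ordered with children before parents in at least $M!\,e^{-C_0M}$ ways.*

*Proof.* Let $n_x$ be the number of descendants of $x$, including $x$ itself. By the hook formula for rooted trees (see [13, Lemma 6.2]), the number of such orders is $M!/\prod_xn_x$. We must therefore show that $S(T):=\sum_x\log n_x\le C_0M$.

Let $T_0$ be a single vertex. Suppose that $T_k\subset[0,s-2]^2$, where $s=2^{k+1}$. To form $T_{k+1}$, take the two segments from the origin to $(s,0)$ and to $(0,s)$. Add three copies of $T_k$, translated by $(1,1)$, $(s,1)$ and $(1,s)$. Join their roots to $(1,0)$, $(s,0)$ and $(0,s)$, respectively.

The copies are disjoint from each other and from the segments, and $T_{k+1}\subset[0,2s-2]^2$. Thus $3^k\le|T_k|\le4^{k+1}$, and
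$$S(T_{k+1})\le3S(T_k)+(2^{k+2}+1)(k+2)\log4.$$
Dividing by $3^{k+1}$ and summing gives $S(T_k)\le C_03^k\le C_0|T_k|$. ∎
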